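\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dT}{\mathrm d_{\mathsf T}}
\newcommand{\iT}{\mathrm i_{\mathsf T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\title[Cartan's formula and the Tulczyjew triple]{Cartan's formula and the Tulczyjew triple\\ in the dynamics of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tulczyjew triples, multivectors, canonical flip, multisymplectic forms, graded bundles}

\begin{document}

\begin{abstract}
The Tulczyjew triple of Grabowski, Grabowska and Urba\'nski maps $\wedge^n\T\wedge^n\T^*M$ to the cotangent bundles of $\wedge^n\T M$ and $\wedge^n\T^*M$. Their main theorem, proved in coordinates for $n=2$, says that both canonical symplectic forms pull back to the lift of the multisymplectic form. We obtain it for all $n$ from one application of Cartan's formula. The Lagrangian map keeps its original definition as the dual of the canonical flip, and neither map has to be computed.
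\end{abstract}

\maketitle

\section{Introduction}

For a particle moving in a manifold $M$, the Hamiltonian and the Lagrangian descriptions are joined by Tulczyjew's diagram
\[
\T^*\T^*M\xleftarrow{\ \beta_M\ }\T\T^*M\xrightarrow{\ \alpha_M\ }\T^*\T M .
\]
The left arrow is the contraction with the symplectic form, and the right one is dual to the flip $\kappa_M$ of $\T\T M$. Although their origins are different, they induce the same symplectic structure on $\T\T^*M$.

For strings and higher-dimensional objects, velocities become $n$-vectors. The corresponding diagram,
\begin{equation}\label{triple}
\T^*\wedge^n\T^*M\xleftarrow{\ \beta^n_M\ }\wedge^n\T\wedge^n\T^*M\xrightarrow{\ \alpha^n_M\ }\T^*\wedge^n\T M ,
\end{equation}
was constructed by Grabowski, Grabowska and Urba\'nski \cite{GGU}. Their main result \cite[Theorem 9.1]{GGU} states that both arrows pull the canonical symplectic forms back to $\dT^n\omega^n_M$, the lift of the multisymplectic form. For $\beta^n_M$ this is a matter of definitions. The work concerns $\alpha^n_M$, which is given only as a relation, dual to a non-invertible flip with respect to a degenerate pairing.

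The proof in \cite{GGU} is written for $n=2$. It sets up the pairing by means of quotient bundles, finds coordinate expressions for the pairing and the flip, and solves the duality equation for $\alpha^2_M$. The result is then compared with a separately computed lift of the Liouville form.

We avoid all these steps by testing the duality equation on multivectors tangent to $\T\wedge^n\T^*M$. There the pairing is the differential of the contracted Liouville form, and Cartan's formula turns \emph{the definition of $\alpha^n_M$ into the identity to be proved}. The argument consists of Lemma~\ref{cartan} and Proposition~\ref{lagr}, and it is the same for every $n$. We also recover the other properties of the triple asserted in \cite{GGU}. No result of that paper is used.

Let us indicate what is borrowed. The definitions are those of \cite{GGU}, where the operator $\dT^2$ is credited to Tulczyjew; related lifts of forms are studied in \cite{LI}. For $n=1$, the description of $\alpha_M$ by the lifted Liouville form goes back to Tulczyjew \cite{Tu}, and it is compared with the duality in \cite[\S10.5]{TU}. This is the model for our argument. The multivector flip comes from Grabowski and Urba\'nski \cite{GU}, and Lemma~\ref{cartan} is equivalent to an identity checked in coordinates in the proof of their Theorem~2.1. What we add is its use to solve the duality equation. Note finally that in \cite[\S12]{GGU}, and with another sign convention in \cite{GGU2}, the map $\alpha^n_M$ is instead \emph{defined} as $\beta^n_M$ followed by the isomorphism $\T^*E^*\simeq\T^*E$. This moves the difficulty to the duality with the flip, which for general $n$ is not proved there. We show that the two definitions agree.

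\section{Notation and differential operators}

Fix $1\le n\le\dim M$ and put $\eps=(-1)^n$. For a manifold $N$, we write $\tau_N\colon\T N\to N$ for the projection, $\vartheta_N$ for the Liouville $1$-form on $\T^*N$, and $\omega_N=\dd\vartheta_N$. If a map $\sigma$ with values in $\T^*N$ covers a map $f$ with values in $N$, then
\begin{equation}\label{taut}
(\sigma^*\vartheta_N)_u=\sigma(u)\circ\T_uf .
\end{equation}
We abbreviate $\wedge^n\T f$ to $f_*$.

The operator $\iT^n$ sends a $k$-form $\varphi$ on $N$ to the $(k-n)$-form on $\wedge^n\T N$ given by
\[
(\iT^n\varphi)(\xi_1,\dots,\xi_{k-n})=\varphi(u\wedge v_1\wedge\dots\wedge v_{k-n}),
\]
where $\xi_j\in\T_u\wedge^n\T N$ projects onto $v_j\in\T N$. It is zero for $k<n$. We put
\[
\dT^n=\dd\,\iT^n-\eps\,\iT^n\dd,\qquad \iT=\iT^1 .
\]
Thus, if $\varphi$ is an $n$-form and $u(s)$ is a curve of $n$-vectors whose base curve has velocity $v$ at $s=0$, then
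\begin{equation}\label{lift}
\langle\dT^n\varphi,\dot u(0)\rangle=\frac{\dd}{\dd s}\Big|_{0}\varphi(u(s))-\dd\varphi(v\wedge u(0)).
\end{equation}

The spaces of velocities, of momenta, and of infinitesimal phase motions are
\[
E=\wedge^n\T M,\qquad P=\wedge^n\T^*M,\qquad K=\wedge^n\T P,
\]
with projections $\pi\colon P\to M$, $\tau\colon K\to P$, and $\rho=\pi_*\colon K\to E$. The map $(\tau,\rho)\colon K\to P\times_ME$ is a surjective morphism of vector bundles over $P$. Hence both this map and $\rho$ are surjective submersions.

The Liouville $n$-form on $P$ is $\theta_p=\pi^*p$, and $\Omega=\dd\theta$ is the multisymplectic form, denoted by $\omega^n_M$ in \cite{GGU}. Locally $\theta=\sum_Ip_I\,\dd x^I$, the sum being over increasing multi-indices. Identifying a vertical vector $\dot p$ on $P$ with an $n$-covector on $M$, we therefore have
\begin{equation}\label{two}
\theta(u)=\langle\tau(u),\rho(u)\rangle\quad(u\in K),\qquad \ii_{\dot p}\Omega=\pi^*\dot p .
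\end{equation}

\section{The mapping `kappa' and Cartan's formula}

The flip $\kappa^n_N\colon\wedge^n\T\T N\to\T\wedge^n\T N$ is the morphism of vector bundles over $\T N$ defined by
\[
\kappa^n_N(W_1\wedge\dots\wedge W_n)=(\T\wedge)(\kappa_NW_1,\dots,\kappa_NW_n),
\]
where $\T\wedge$ is the tangent map of the wedge product. In the target, addition over $\T N$ is the addition of curves of $n$-vectors lying over a common base curve.

Let $e=\partial_{t^1}\wedge\dots\wedge\partial_{t^n}$ at $0\in\R^n$. For a germ $\chi(s,t)$ of a map $\R\times\R^n\to N$, consider the variation field $\gamma(t)=\partial_s\chi(0,t)\in\T N$ and the curve $u(s)=\chi(s,\cdot)_*e$. Since $\kappa_N$ exchanges the order of two differentiations, the definition says that
\begin{equation}\label{flip}
\kappa^n_N(\gamma_*e)=\dot u(0).
\end{equation}
Every simple $n$-vector $W_1\wedge\dots\wedge W_n$ on $\T N$ is of the form $\gamma_*e$. Indeed, if $W_j=(x,v;a_j,b_j)$ in a chart, take $\chi=x+sv+\sum_jt^j(a_j+sb_j)$.

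It follows by linearity that $\kappa^n_N(W)$ is attached at $(\tau_N)_*W$ and, on replacing $\chi$ with $f\circ\chi$, that
\begin{equation}\label{nat}
\T(f_*)\circ\kappa^n_N=\kappa^n_{N'}\circ(\T f)_*\qquad\text{for } f\colon N\to N'.
\end{equation}
Moreover, $\kappa^n_N$ is onto. Locally, any curve of $n$-vectors is a sum of curves $v_1(s)\wedge\dots\wedge v_n(s)$ over one base curve, and the velocity of such a summand is the image of $\kappa_N\dot v_1(0)\wedge\dots\wedge\kappa_N\dot v_n(0)$.

\begin{lemma}\label{cartan}
For every $n$-form $\varphi$ on $N$ and every $W\in\wedge^n\T\T N$,
\[
\langle\dT^n\varphi,\kappa^n_N(W)\rangle=(\dd\,\iT\varphi)(W).
\]
\end{lemma}

\begin{proof}
Both sides are linear in $W\in\wedge^n\T_v\T N$; for the left one this is seen from \eqref{lift}. So we may take $W=\gamma_*e$. Put $\psi=\chi^*\varphi$. By \eqref{flip}, \eqref{lift}, and Cartan's formula, the left-hand side equals
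\[
(\mathcal L_{\partial_s}\psi-\ii_{\partial_s}\dd\psi)(e)=(\dd\,\ii_{\partial_s}\psi)(e).
\]
The restriction of $\ii_{\partial_s}\psi$ to $\{s=0\}$ is $\gamma^*\iT\varphi$, so this number is $(\dd\,\iT\varphi)(\gamma_*e)$.
\end{proof}

\section{The Lagrangian side}

Let $Z=\T M\times_MP$, with projections $\pr_1,\pr_2$. The contraction $(v,p)\mapsto\ii_vp$ is a semi-basic $(n-1)$-form $\Delta$ on $Z$. The \emph{pairing} is the function $\dT^n\Delta$ on $\wedge^n\T Z$; since $\iT^n\Delta=0$, its value at $z$ is $-\eps\,\dd\Delta(z)$.

The relation $\alpha=\alpha^n_M$ is the dual of the flip with respect to this pairing. That is, a covector $A\in\T^*_{\rho(u)}E$ is related to $u\in K$ if
\begin{equation}\label{dual}
\langle A,\kappa^n_M(\pr_{1*}z)\rangle=\dT^n\Delta(z)\quad\text{for all } z\in\wedge^n\T Z \text{ with }\pr_{2*}z=u .
\end{equation}

\begin{proposition}\label{lagr}
The relation $\alpha$ is a smooth map $K\to\T^*E$, and
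\[
\alpha^*\vartheta_E=-\eps\,\dT^n\theta .
\]
\end{proposition}

\begin{proof}
The map $q=(\T\pi,\tau_P)\colon\T P\to Z$ is a surjective submersion, and $q^*\Delta=\iT\theta$ because $\theta_p=\pi^*p$. For $W\in\wedge^n\T\T P$ with $(\tau_P)_*W=u$, put
\[
z=q_*W,\qquad \xi=\kappa^n_P(W).
\]
Since $q_*$ and $\kappa^n_P$ are onto, $z$ runs over all the $n$-vectors in \eqref{dual}, and $\xi$ runs over $\T_uK$. By \eqref{nat} and Lemma~\ref{cartan},
\[
\kappa^n_M(\pr_{1*}z)=\T\rho(\xi),\qquad
\dd\Delta(z)=(\dd\,\iT\theta)(W)=\langle\dT^n\theta,\xi\rangle .
\]
So \eqref{dual} says exactly that
\begin{equation}\label{key}
A\circ\T_u\rho=-\eps\,(\dT^n\theta)_u .
\end{equation}

As $\rho$ is a submersion, \eqref{key} has a unique solution, smooth in $u$, provided that $\dT^n\theta$ vanishes along the fibres of $\rho$. Let $u(s)$ be a curve with $\rho(u(s))=a$ constant. Its base curve $p(s)$ stays in one fibre of $P$, so \eqref{lift} and \eqref{two} give
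\[
\langle\dT^n\theta,\dot u\rangle=\frac{\dd}{\dd s}\langle p(s),a\rangle-\Omega(\dot p\wedge u)
=\langle\dot p,a\rangle-\langle\dot p,a\rangle=0 .
\]
Thus $\alpha$ is a smooth map. By \eqref{taut}, equation \eqref{key} is the asserted formula.
\end{proof}

\begin{remark}
In \cite{GGU} the pairing is written as a function of $w=\pr_{1*}z$ and $u=\pr_{2*}z$, and \eqref{dual} is imposed for all $w$ with $(\tau_M)_*w=\rho(u)$. This is the same condition. We have just shown that $\dT^n\Delta(z)=\langle\alpha(u),\kappa^n_M(w)\rangle$ depends only on $(w,u)$. Every such pair occurs: if $X$ and $\sigma$ are local sections of $\T M$ and $P$ through the base points of $w$ and $u$, take
\[
z=(\mathrm{id},\sigma\circ\tau_M)_*w+(X\circ\pi,\mathrm{id})_*u-(X,\sigma)_*\rho(u).
\]
\end{remark}

\section{The Hamiltonian side}

The map $\beta=\beta^n_M\colon K\to\T^*P$ is defined by $\langle\beta(u),v\rangle=\Omega(u\wedge v)$. It covers $\tau$, so \eqref{taut} and the definition of $\iT^n$ give
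\begin{equation}\label{ham}
\beta^*\vartheta_P=\iT^n\Omega .
\end{equation}

\section{The Tulczyjew triple}

We can now prove the main theorem. Its case $n=2$ is \cite[Theorem 9.1]{GGU}.

\begin{theorem}\label{main}
The maps $\alpha^n_M$ and $\beta^n_M$ satisfy
\[
(\alpha^n_M)^*\omega_{\wedge^n\T M}=\dT^n\omega^n_M=(\beta^n_M)^*\omega_{\wedge^n\T^*M}.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{lagr} and \eqref{ham},
\begin{equation}\label{legendre}
\alpha^*\vartheta_E=\iT^n\Omega-\eps\,\dd\,\iT^n\theta,\qquad \beta^*\vartheta_P=\iT^n\Omega .
\end{equation}
Both forms have the differential $\dd\,\iT^n\Omega$, which equals $\dT^n\Omega$ since $\Omega$ is closed.
\end{proof}

The remaining properties of the diagram \eqref{triple} come from the same formulae. To state them we recall two constructions.

The canonical symplectomorphism $R\colon\T^*E\to\T^*P$ is the one generated by the pairing of $P$ with $E$ (cf.\ \cite{MX}). With our signs, it takes $A\in\T^*_aE$ to $B\in\T^*_pP$ when
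\begin{equation}\label{R}
B-A=\eps\,\dd\langle p,a\rangle\quad\text{on }\T_{(p,a)}(P\times_ME).
\end{equation}
In dual linear coordinates, with $A=f\,\dd x+g\,\dd a$ and $B=f'\dd x+g'\dd p$, this reads $p=-\eps g$, $f'=f$, $g'=\eps a$. So $R$ is an isomorphism of double vector bundles: it matches the scalings of $(a,f)$ and $(f,g)$ with those of $(f',g')$ and $(p,f')$, respectively.

The double graded bundle structure of $K$, in the sense of \cite{GR}, is given by the commuting actions $u\mapsto tu$ and $u\mapsto(h_t)_*u$, where $h_t(p)=tp$. Morphisms are the smooth maps intertwining both actions. If $P=U\times F$ over a chart $U\subset\R^m$, then over $U$
\[
K=U\times F\times\bigoplus_{k=0}^n\wedge^{n-k}\R^m\otimes\wedge^kF,
\]
where $F$ has bi-degree $(0,1)$ and the $k$-th summand has bi-degree $(1,k)$. The summands with $k\ge2$ form the subbundle $\mathsf V^2$ spanned by products with at least two vertical factors. On $K/\mathsf V^2$ each of the two degrees is at most $1$. A smooth map which is homogeneous of degree $1$ is linear, so this quotient is a double vector bundle over $P$ and $E$.

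\begin{proposition}
\leavevmode
\begin{enumerate}
\item[(a)] $\beta=R\circ\alpha$.
\item[(b)] The maps $\alpha$ and $\beta$ are surjective submersions. Their common level sets are the leaves of the kernel of $\dT^n\Omega$.
\item[(c)] Both are morphisms of double graded bundles, and they descend to morphisms of double vector bundles defined on $K/\mathsf V^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{legendre}, $\beta^*\vartheta_P-\alpha^*\vartheta_E=\eps\,\dd\,\iT^n\theta$. In view of \eqref{taut} and \eqref{two}, this is equation \eqref{R} for $A=\alpha(u)$ and $B=\beta(u)$, pulled back by the submersion $(\tau,\rho)$. Hence \eqref{R} holds, and it suffices to prove (b) and (c) for $\beta$.

(b) Suppose that $v\in\T_pP$ annihilates the image of $\beta$, that is, $\ii_v\Omega=0$. By \eqref{two}, $\ii_{\T\pi(v)}\dot p=0$ for every $n$-covector $\dot p$, so $v$ is vertical. Then \eqref{two} gives $v=0$. Thus $\beta$ is a surjective morphism of vector bundles over $P$, hence a submersion whose level sets are affine spaces. Since $\omega_P$ is non-degenerate, $\ker\beta^*\omega_P=\ker\T\beta$.

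(c) Linearity of $\beta$ takes care of the first action. From $h_t^*\Omega=t\,\Omega$ we get
\[
\langle\beta((h_t)_*u),\T h_t(v)\rangle=t\,\langle\beta(u),v\rangle .
\]
So the second action multiplies the coordinates $p$ and $f'$ of $\beta(u)$ by $t$ and fixes $x$ and $g'$ (for $t=0$, by continuity). Finally, \eqref{two} shows that $\Omega$ vanishes on any two vertical arguments, so $\beta$ vanishes on $\mathsf V^2$.
\end{proof}

\section{An example}

For strings, that is for $n=2$, we can read off the local expressions which were the input of the original proof. Let
\[
u=\frac12\dot x^{\mu\nu}\frac{\partial}{\partial x^\mu}\wedge\frac{\partial}{\partial x^\nu}
+\frac12y^\mu_{\nu\lambda}\frac{\partial}{\partial x^\mu}\wedge\frac{\partial}{\partial p_{\nu\lambda}}\pmod{\mathsf V^2}.
\]
Contracting $u$ with $\Omega=\frac12\dd p_{\mu\nu}\wedge\dd x^\mu\wedge\dd x^\nu$, and then subtracting $\dd(\frac12p_{\mu\nu}\dot x^{\mu\nu})$ as prescribed by \eqref{legendre}, we obtain
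\[
\beta(u)=-y^\sigma_{\sigma\nu}\,\dd x^\nu+\tfrac12\dot x^{\mu\nu}\dd p_{\mu\nu},\qquad
\alpha(u)=-y^\sigma_{\sigma\nu}\,\dd x^\nu-\tfrac12p_{\mu\nu}\dd\dot x^{\mu\nu}.
\]
These agree, signs included, with the maps of \cite[\S\S7--8]{GGU}.

\end{document}
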